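\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Mean}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large sets with no non-linear copies of a sequence]{Large sets containing no non-linear copies of a sequence: the threshold is $\exp(n^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

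\begin{abstract}
Kolountzakis and Papageorgiou showed that if $\log a_n=o(n)$ and $p<1$, then some set of measure at least $p$ in every unit interval contains no copy $\{x+\phi(n,t)a_n:\ n\in\NN\}$ of the sequence. Here $\phi(n,t)=t$, or $\phi$ is a prescribed non-linear scaling, monotone in $t$. We obtain the same conclusion when $\log a_n=o(n^2/\log n)$, and show that it fails, for a suitable $\phi$, whenever $\liminf n^{-2}\log a_n>0$. For lacunary sequences and scalings comparable to $t$ we obtain an exact criterion: avoidance is always possible if and only if $\liminf n^{-2}\log a_n=0$. In particular, Yip's recent theorem that affine copies can be avoided with no growth condition does not extend to non-linear copies. Both constructions are probabilistic.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.4em}

\section{Introduction}

A set of positive measure on the line contains an affine copy of every finite set. The \emph{Erd\H os similarity problem} asks whether any infinite set can be found, up to an affine map, in all sets of positive measure. It is still open; see \cite{JLM} for a survey and \cite{OAI,IY} for the recently announced solution for geometric sequences.

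This paper concerns the version of the problem ``in the large''. Call a measurable set $E\subseteq\RR$ \emph{$p$-large} if $|E\cap I|\ge p$ for every interval $I$ of length $1$. Given an unbounded sequence and $p<1$, one looks for a $p$-large set that contains no copy of the sequence. Bradford, Kohut and Mooroogen \cite{BKM} found such sets for arithmetic progressions. Kolountzakis and Papageorgiou \cite{KP} found them for all separated sequences of subexponential growth, and not only for affine copies. To describe their result we fix some terminology. Throughout, $\NN=\{0,1,2,\ldots\}$ and $\A=\{a_n:\ n\in\NN\}$ is a real sequence with
\[
a_0=0,\qquad a_{n+1}-a_n\ge1\quad(n\in\NN).
\]
It is \emph{lacunary} if $\inf_{n\ge1}a_{n+1}/a_n>1$.

\begin{definition}\label{def:adm}
A function $\phi:\NN\times(0,+\infty)\to(0,+\infty)$ is \emph{admissible} for $\A$ if it is nondecreasing in $t$ and there are $C_1,C_2>0$ such that, for all $n$ and $t$,
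\begin{equation}\label{adm}
\phi(n+1,t)a_{n+1}-\phi(n,t)a_n\ge C_1t,\qquad \phi(n,t)\le C_2t.
\end{equation}
It is \emph{two-sided} if in addition $\phi(n,t)\ge C_3t$ for some $C_3>0$. A \emph{$\phi$-copy} of $\A$ is a set
\[
\{x+\phi(n,t)a_n:\ n\in\NN\},\qquad x\in\RR,\ t>0.
\]
\end{definition}

Theorems 1.1 and 1.2 of \cite{KP} say that if
\begin{equation}\label{subexp}
\log a_n=o(n),
\end{equation}
then for every admissible $\phi$ and every $p<1$ some $p$-large set contains no $\phi$-copy of $\A$. The first of these theorems is the affine case $\phi(n,t)=t$.

The affine case has since been settled. Burgin et al.\ \cite{BGKMW} made the measure of $E$ in unit intervals tend to $1$. Gao, Mooroogen and Yip \cite{GMY} treated certain sequences of arbitrarily fast growth, and Yip \cite{Yip} removed the growth condition altogether. Yip's proof rests on an exact linear relation between the translation and two terms of the copy, and a $\phi$-copy satisfies no such relation. For general $\phi$ we know of no improvement on \eqref{subexp}. Non-linear images of sequences that tend to $0$ are studied in \cite{FLX,BY}.

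It turns out that for $\phi$-copies a growth condition is needed, and that the critical size of $\log a_n$ is $n^2$ rather than $n$. Our main result is the following.

\begin{theorem}\label{th:avoid}
Let $\phi$ be admissible for $\A$, and assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\liminf_{n\to\infty}\frac{\log n\cdot\log a_n}{n^2}=0$.
\item $\A$ is lacunary, $\phi$ is two-sided and $\displaystyle\liminf_{n\to\infty}\frac{\log a_n}{n^2}=0$.
\end{enumerate}
Then for each $p\in[0,1)$ there is a closed $p$-large set $E$, with $|E\cap[y,y+1]|\to1$ as $|y|\to\infty$, such that for all $x\in\RR$ and $t>0$
\[
x+\phi(n,t)a_n\notin E\quad\text{for infinitely many }n.
\]
\end{theorem}

Part (i) has the hypotheses of \cite[Theorem 1.2]{KP}, except for the weaker growth condition. It covers sequences growing like $2^n$, $n!$ or $\exp(n^\alpha)$ with $\alpha<2$. When $\phi(n,t)=t$ the conclusion is contained in Yip's theorem. The next result shows that for general $\phi$ the exponent $2$ cannot be improved, even if $\phi$ is asymptotically linear.

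\begin{theorem}\label{th:contain}
Suppose that $\displaystyle\liminf_{n\to\infty}\frac{\log a_n}{n^2}>0$. Then there are $p<1$ and a two-sided admissible $\phi$ such that every $p$-large set contains a $\phi$-copy of $\A$. Moreover, $\phi$ is continuous and strictly increasing in $t$, and $\phi(n,t)/t\to1$ as $n\to\infty$, uniformly in $t$.
\end{theorem}

Thus Question 1 of \cite{KP}, which has a negative answer by \cite{Yip}, has a positive answer once it is asked for $\phi$-copies. The two theorems together give an exact criterion for lacunary sequences.

\begin{corollary}\label{cor:iff}
For a lacunary sequence $\A$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every two-sided admissible $\phi$ and every $p<1$, some $p$-large set contains no $\phi$-copy of $\A$.
\item $\liminf_{n\to\infty}n^{-2}\log a_n=0$.
\end{enumerate}
\end{corollary}

For arbitrary $\A$ and $\phi$ our necessary and sufficient conditions differ by a factor $\log n$, which we have not been able to remove. Also, the scaling in Theorem \ref{th:contain} is far from bi-Lipschitz in $t$. This leaves two questions.

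\begin{question}\label{q:log}
Does Theorem \ref{th:avoid} hold for every $\A$ with $\liminf n^{-2}\log a_n=0$ and every admissible $\phi$?
\end{question}

\begin{question}
Is a growth condition needed if the functions $\phi(n,\cdot)$ are uniformly bi-Lipschitz?
\end{question}

The proof of Theorem \ref{th:avoid} starts as in \cite{Kol,KP}: we remove the cells of a fine grid at random and count the patterns of cells that a copy can occupy. In those papers, and in \cite{Yip}, the few translations that escape are then removed by means of one fixed term of the copy. In our range of growth a random set may leave an escaping copy at every translation. We show instead that only a short list of translations escapes for each $t$, and we remove these by means of terms that vary with $t$. The bound on the lists is the usual union bound for list decoding of random codes. Theorem \ref{th:contain} combines two familiar devices: random measures with small Fourier transform (see \cite{Kah}), and pigeonholing to find scales at which a set has little Fourier energy, as in Bourgain \cite{Bou}.

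In \S\ref{sec:tools} we explain the appearance of $n^2$ and collect two tools. Theorem \ref{th:avoid} is proved in \S\ref{sec:avoid} and Theorem \ref{th:contain} in \S\ref{sec:contain}.

\section{Warm-up and some basic tools}\label{sec:tools}

The following heuristic is not used in the proofs, but it may help in reading them. Suppose that we may remove a proportion $\eps$ of the line and that we use $N$ terms of the sequence. For fixed $t$ these terms exclude all but a proportion $e^{-\eps N}$ of the translations $x$. Hence we may hope to locate the surviving $x$, as a function of $t$, with precision $e^{-c\eps N}$. With this precision, terms whose speeds in $t$ differ by a factor less than $e^{c\eps N}$ can share the task of removing the survivors. The speeds lie between $1$ and about $a_N$, so they fall into about $(\log a_N)/(\eps N)$ such classes. Many terms belong to one class when $\log a_N$ is small compared with $N^2$.

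Our only large deviation estimate is the \emph{bounded differences inequality} \cite{McD}. Let $Y$ be a function of $n$ independent random variables, and suppose that changing one of them changes $Y$ by at most $W$. Then
\begin{equation}\label{mcd}
\Prob\bigl[Y\ge\Mean Y+\lambda\bigr]\le\exp\Bigl(-\frac{2\lambda^2}{nW^2}\Bigr),\qquad\lambda>0.
\end{equation}

We also need a standard way of splitting a multiple cover by intervals into single covers.

\begin{lemma}\label{lem:split}
Let $\mathcal I$ be a finite family of intervals of integers, with repetitions allowed, and let $c(i)$ be the number of its members that contain $i$. There are disjoint, possibly empty, subfamilies $\mathcal I_1,\mathcal I_2,\ldots$ such that no integer lies in more than two members of the same $\mathcal I_\sigma$, and $\mathcal I_\sigma$ covers $i$ whenever $\sigma\le c(i)/2$.
\end{lemma}

\begin{proof}
Let $\mathcal I_1$ be a minimal subfamily with the same union as $\mathcal I$. Among three intervals with a common point, one is contained in the union of the other two. So no integer lies in three members of $\mathcal I_1$. Remove $\mathcal I_1$ and repeat. After $\sigma-1$ removals at least $c(i)-2(\sigma-1)$ of the remaining intervals contain $i$.
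\end{proof}

\section{No copies below the threshold}\label{sec:avoid}

Theorem \ref{th:avoid} follows from a statement about finitely many monotone functions.

\begin{lemma}\label{lem:finite}
For every $\eps\in(0,1/2)$ there is $N_0$ such that the following holds for all $N\ge N_0$. Let $1\le s\le N$ and $R\ge1$, let $T$ be an interval, and let $\psi_1,\ldots,\psi_N:T\to[0,R]$ be nondecreasing functions. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi_{n+1}(t)-\psi_n(t)\ge1$ for $1\le n<N$ and $t\in T$;
\item no interval of length $2$ meets more than $s$ of the sets $\psi_n(T)$;
\item $L\log R\le\eps N^2/1000$, where $L=\lceil\eps^{-1}\log(4s/\eps)\rceil$.
\end{enumerate}
Then there is a bounded open set $F\subseteq(\inf\psi_1-1,+\infty)$, of measure at most $63\eps$ in every unit interval, such that for all $x\in[0,1)$ and $t\in T$ one of the points $x+\psi_n(t)$ lies in $F$.
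\end{lemma}

We first deduce the theorem, in two steps.

\textit{\textbf{Step 1}. Let $z\in\ZZ$, let $h\ge1$ be an integer, and let $\eps\in(0,1/2)$ and $y_0>0$. There is a bounded open set $F\subseteq(y_0,+\infty)$, of measure at most $63\eps$ in every unit interval, which meets every $\phi$-copy with $x\in[z,z+1)$ and $t\in[1/h,h]$.}

Let $n$ be a large index, taken from a sequence along which the lower limit in (i) or (ii) is attained. Put $d=\lceil h/C_1\rceil$ and $N=\lfloor n/(2d)\rfloor$. For $1\le j\le N$ let
\[
n_j=n-d(N-j)>n/2,\qquad \psi_j(t)=\phi(n_j,t)a_{n_j},\qquad t\in T=[1/h,h].
\]
By \eqref{adm} these functions satisfy (a), and
\[
\frac{C_1n}{2h}\le\psi_j\le R:=C_2ha_n.
\]

In case (i) take $s=N$. Then (b) is trivial and $L=O(\log n)$, so $L\log R=o(N^2)$.

In case (ii) suppose that $j<j'$ and that $\psi_j(T)$ and $\psi_{j'}(T)$ meet the same interval of length $2$. Then $C_3a_{n_{j'}}/h\le(C_2h+2)a_{n_j}$, and by lacunarity $j'-j$ is bounded independently of $n$. So (b) holds with a bounded $s$. Hence $L=O(1)$, and again $L\log R=o(N^2)$.

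In both cases Lemma \ref{lem:finite} applies for large $n$. The set it provides, translated by $z$, lies in $(y_0,+\infty)$ if $n$ is large enough, and it has the required properties.

\textit{\textbf{Step 2}. All translations and all scales.}

Let $(z_k,h_k)$, $k\ge1$, be a list in which every pair $(z,h)$ occurs infinitely often. Choose $\eps_k>0$ with $63\sum_k\eps_k\le1-p$. Let $F_k\subseteq(k,+\infty)$ be given by Step 1 for $z_k,h_k,\eps_k$, and put
\[
E=\RR\setminus\bigcup_{k\ge1}F_k.
\]
This set is closed and $p$-large. Each $F_k$ is bounded, so $|E\cap[y,y+1]|\to1$ as $|y|\to\infty$. Every $\phi$-copy meets infinitely many of the $F_k$, so it has arbitrarily large points outside $E$. This proves Theorem \ref{th:avoid}. \qed

\subsection{Proof of Lemma \ref{lem:finite}}

Throughout the proof $N$ is large in terms of $\eps$ only. Note that $L=O_\eps(\log N)$, so $L\le N$, and that $R+2\le e^{N^2}$. Put
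\[
m=\lfloor e^{\eps N/4}\rfloor,\qquad Q=\lfloor m^{1/4}\rfloor,\qquad k=\Bigl\lfloor\frac N{16L}\Bigr\rfloor.
\]
Then $\log Q\ge\eps N/20$ and $k\ge N/(20L)$.

\textit{\textbf{Discretization}.}
The vectors $(\lfloor m\psi_n(t)\rfloor)_{n\le N}$, $t\in T$, are totally ordered coordinatewise. List the distinct ones in increasing order as $u(1),\ldots,u(M)$. The sum of the coordinates increases strictly along the list, so $M\le NmR+1$. Thus $\log M\le\log R+N$, and (c) gives
\begin{equation}\label{logM}
L\log M\le\eps N^2/900.
\end{equation}
By (a) we have $u_{n+1}(i)\ge u_n(i)+m$. So, for fixed $i$, the $mN$ integers
\[
\xi+u_n(i),\qquad 0\le\xi<m,\quad 1\le n\le N,
\]
are distinct. They lie in the union $U$ of the segments
\[
U_j=\{jm,\ldots,(j+1)m-1\},\qquad 0\le j\le R+1.
\]
We will find $G\subseteq U$ such that
\begin{gather}
\#(G\cap U_j)\le7\eps m\quad\text{for all }j,\label{Gsmall}\\
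\text{for all }0\le\xi<m\text{ and }1\le i\le M\text{ there is }n\text{ with }\xi+u_n(i)\in G.\label{Ghits}
\end{gather}

This is enough. Discard the elements of $G$ that are not of the form $\xi+u_n(i)$, and let
\[
F=\bigcup_{g\in G}\Bigl(\frac{g-1}m,\frac{g+2}m\Bigr)\subseteq(\inf\psi_1-1,+\infty).
\]
If $\xi=\lfloor mx\rfloor$ and $u(i)$ is the vector of $t$, then $\xi+u_n(i)\le m(x+\psi_n(t))<\xi+u_n(i)+2$. So \eqref{Ghits} gives $x+\psi_n(t)\in F$ for some $n$. The $g$ whose intervals meet a given unit interval lie in at most three segments. Hence $F$ has measure at most $3\cdot7\eps m\cdot3/m=63\eps$ there.

The set $G$ will be a union $G_1\cup G_2\cup G_3\cup G_4$.

\textit{\textbf{Short lists of translations}.}
Put each element of $U$ in $G_1$ independently with probability $\eps$. For $1\le i\le M$ and $S\subseteq\{1,\ldots,N\}$ with $\#S\ge N/2$ let
\[
X(i,S)=\{0\le\xi<m:\ \xi+u_n(i)\notin G_1\text{ for all }n\in S\}.
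\]
The integers involved are distinct, so
\[
\Prob\bigl[\#X(i,S)\ge k\bigr]\le m^k(1-\eps)^{kN/2}\le e^{-\eps kN/4}\le e^{-\eps N^2/(80L)}.
\]
There are at most $2^NM$ pairs $(i,S)$, and $2^NMe^{-\eps N^2/(80L)}\to0$ by \eqref{logM}. By \eqref{mcd}, the probability that some $U_j$ contains more than $2\eps m$ elements of $G_1$ is at most $e^{N^2}e^{-2\eps^2m}$, which also tends to $0$. We may therefore fix $G_1$ so that
\begin{equation}\label{G1}
\#X(i,S)<k\ \text{ for all }i,S,\qquad \#(G_1\cap U_j)\le2\eps m\ \text{ for all }j.
\end{equation}

\textit{\textbf{Blocks and runs}.}
Define $u(M+1)=u(M)+(1,\ldots,1)$ and $i_1=1$. As long as $i_b\le M$, let $i_{b+1}$ be the least $i>i_b$ such that $u(i)$ differs from $u(i_b)$ in more than $N/2$ coordinates. This splits $\{1,\ldots,M\}$ into \emph{blocks} $B=\{i_b,\ldots,i_{b+1}-1\}$.

By monotonicity, on each block $B$ there is a set $S$ of at least $N/2$ coordinates which are constant. The set $X(i,S)$ is then the same for all $i\in B$. By \eqref{G1} there are $\xi_1(B),\ldots,\xi_k(B)\in\{0,\ldots,m-1\}$ such that
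\begin{equation}\label{list}
\text{if }i\in B\text{ and }\xi\notin\{\xi_1(B),\ldots,\xi_k(B)\},\text{ then }\xi+u_n(i)\in G_1\text{ for some }n.
\end{equation}

Call the coordinate $n$ \emph{active} on $B$ if $u_n(i_{b+1})>u_n(i_b)$. More than $N/2$ coordinates are active on each block. A \emph{run} is a triple $(B,n,v)$ such that $n$ is active on $B$ and the interval
\[
J=\{i\in B:\ u_n(i)=v\}
\]
is not empty. We speak of the run as if it were the interval $J$, but runs with different triples count as different. Every $i\le M$ lies in more than $N/2$ runs, and these have distinct coordinates $n$.

For given $n$ and $v$ there are at most two runs. Indeed, if $u_n$ takes the value $v$ on three blocks, then it equals $v$ at the beginning of the middle one and at the beginning of the next block. So $n$ is not active on the middle one.

Say that the run $(B,n,v)$ is \emph{near} $U_j$ if $(j-1)m<v<(j+1)m$. Only such runs can have $v+\xi\in U_j$ with $0\le\xi<m$. For a run near $U_j$ the set $\psi_n(T)$ meets $[j-1,j+1]$, so by (b)
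\begin{equation}\label{near}
\text{at most }4ms\text{ runs are near }U_j.
\end{equation}

\textit{\textbf{Bundles of runs of comparable length}.}
A run $J$ has \emph{level} $\ell\ge0$ if $Q^\ell\le\#J<Q^{\ell+1}$. By \eqref{logM} the number $D$ of levels that occur satisfies
\begin{equation}\label{levels}
D\le1+\frac{\log M}{\log Q}\le1+\frac N{45L}\le\frac N{8L}.
\end{equation}
Let $c_\ell(i)$ be the number of runs of level $\ell$ that contain $i$.

Apply Lemma \ref{lem:split} to the runs of level $\ell$, obtaining subfamilies $\mathcal I_{\ell,1},\mathcal I_{\ell,2},\ldots$. In each subfamily order the runs by their left endpoints, and \emph{trim} each run by deleting the part covered by earlier ones. The trimmed runs of a subfamily are disjoint intervals, and their union is unchanged. Group the subfamilies of level $\ell$ into consecutive \emph{batches} of $L$. A \emph{bundle} is a choice of one run from each subfamily of a batch, such that the $L$ trimmed runs have a nonempty intersection. We regard the bundle as this intersection. It is an interval, and it is contained in one block. Bundles have three properties.

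\begin{enumerate}[label=B.\arabic*]
\item\label{B1} \emph{Every $i\le M$ lies in at least $2k$ bundles.} It lies in a bundle of each of the first $\lfloor c_\ell(i)/(2L)\rfloor$ batches of level $\ell$. By \eqref{levels},
\[
\sum_\ell\Bigl\lfloor\frac{c_\ell(i)}{2L}\Bigr\rfloor\ge\frac N{4L}-D\ge\frac N{8L}\ge2k.
\]
\item\label{B2} \emph{One of the $L$ runs of each bundle can be named its owner, so that no run owns two bundles.} Choose a run which, after trimming, has the same left endpoint as the bundle. A run belongs to only one batch, and the bundles of a batch are disjoint, so their left endpoints are distinct.
\item\label{B3} \emph{A run takes part in at most $6LQ$ bundles.} Let $J$ have level $\ell$, and consider one subfamily of this level, before trimming. It covers no point more than twice. So at most $2Q$ of its runs are contained in $J$, and at most $4$ contain an endpoint of $J$. The owner of a bundle in which $J$ takes part meets $J$ and belongs to the batch of $J$. By \ref{B2} there are at most $L(2Q+4)\le6LQ$ such bundles.
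\end{enumerate}

By \ref{B1} and Lemma \ref{lem:split} there are $k$ disjoint families of bundles, each covering $\{1,\ldots,M\}$. We discard all other bundles. Consider a bundle of the $r$-th family, contained in the block $B$, with runs $(B,n,v)$. Its \emph{points} are the $L$ integers $v+\xi_r(B)$. For every $i$ in the bundle they are of the form $\xi_r(B)+u_n(i)$ with distinct $n$, so they are distinct.

In view of \eqref{list}, condition \eqref{Ghits} holds as soon as $G$ contains $G_1$ and \emph{one point of every bundle}.

\textit{\textbf{Meeting every bundle}.}
Let $W=N^3Q$, and let $G_2$ be the set of integers that are points of more than $W$ bundles. By \eqref{near} and \ref{B3},
\[
\#(G_2\cap U_j)\le\frac{4ms\cdot6LQ}{N^3Q}\le\frac{24m}N\le\eps m.
\]
Put each element of $U$ in $G_3$ independently with probability $\eps$. Call a bundle \emph{missed} if none of its points lies in $G_2\cup G_3$. This has probability at most $(1-\eps)^L\le\eps/(4s)$.

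Let $Y_j$ be the number of missed bundles whose owner is near $U_j$. By \eqref{near} and \ref{B2}, at most $4ms$ bundles have an owner near $U_j$. So $\Mean Y_j\le\eps m$, and $Y_j$ depends on at most $4msL$ of the random choices. The choice made at an element of $G_2$ has no effect on $Y_j$, and the choice made at any other element changes $Y_j$ by at most $W$. By \eqref{mcd},
\[
\Prob[Y_j>2\eps m]\le\exp\Bigl(-\frac{2\eps^2m^2}{4msLW^2}\Bigr)\le\exp\Bigl(-\frac{\eps^2\sqrt m}{2N^8}\Bigr).
\]
There are at most $e^{N^2}$ values of $j$, and $m$ is exponentially large in $N$. So we can fix $G_3$ with $Y_j\le2\eps m$ and $\#(G_3\cap U_j)\le2\eps m$ for all $j$.

Finally, for each missed bundle put in $G_4$ the point that comes from its owner. Then $\#(G_4\cap U_j)\le Y_j\le2\eps m$. The set $G=G_1\cup G_2\cup G_3\cup G_4$ satisfies \eqref{Gsmall}, and it contains a point of every bundle. This proves Lemma \ref{lem:finite}. \qed

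\begin{remark}
The factor $\log n$ in Theorem \ref{th:avoid}(i) is the factor $\log s$ in $L$. It is present because, as $t$ varies, up to $N$ different terms may pass through one unit interval, and they must share what we are allowed to remove from it. Question \ref{q:log} asks whether such overlaps are a real obstruction.
\end{remark}

\section{Unavoidable copies above the threshold}\label{sec:contain}

The scaling of Theorem \ref{th:contain} is first built on a Cantor set. Given integers $K_m\ge2$, let
\[
\Omega=\prod_{m\ge1}\{1,\ldots,K_m\},
\]
with the product topology, the uniform product probability and the lexicographic order. Write $\omega|m=(\omega_1,\ldots,\omega_m)$ for the first $m$ digits of $\omega\in\Omega$; the string $\omega|0$ is empty.

\begin{lemma}\label{lem:cantor}
There are integers $K_m\ge2$ with $\log K_m=O(m)$, and continuous functions $g_\nu:\Omega\to[0,1)$, $\nu=1,3,5,\ldots$, with the following properties.
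\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\omega<\omega'$ and $\omega|(\nu-1)=\omega'|(\nu-1)$, then $g_\nu(\omega)<g_\nu(\omega')$.
\item Suppose we are given a closed $\frac12$-large set $E_0$ and, for every odd $\nu$ and every string $w$ of $\nu-1$ digits, a closed $\frac12$-large set $E_{\nu,w}$. Then there are $x\in E_0$ and $\omega\in\Omega$ such that
\[
x+g_\nu(\omega)\in E_{\nu,\,\omega|(\nu-1)}\quad\text{for all odd }\nu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:contain} using Lemma \ref{lem:cantor}]
Let $\lambda_m=\prod_{l\le m}(2K_l)^{-1}$, with $\lambda_0=1$. There is an absolute constant $C_0$ such that $\log(1/\lambda_m)\le C_0m^2$. Put
\[
t_m(\omega)=2+\sum_{l=1}^m2(\omega_l-1)\lambda_l,\qquad t(\omega)=\lim_{m\to\infty}t_m(\omega).
\]
Since $2(K_l-1)\lambda_l\le\lambda_{l-1}-\lambda_l$, we have $0\le t(\omega)-t_m(\omega)\le\lambda_m$. Suppose that $\omega<\omega'$ first differ at the digit $l$. Then
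\begin{equation}\label{sep}
t_m(\omega')-t_m(\omega)\ge2\lambda_l-\lambda_l\ge\lambda_m\qquad(m\ge l),
\end{equation}
and likewise $t(\omega')-t(\omega)\ge\lambda_l$. So $\omega\mapsto t(\omega)$ is an increasing homeomorphism of $\Omega$ onto a compact set $\mathcal K\subseteq[2,3]$.

Choose $\gamma>0$ and an integer $d\ge1$ such that $\gamma d^2\ge4C_0$ and $a_n\ge e^{\gamma n^2}$ for all $n>d$. For $n\ge1$ let $\nu(n)=2\lceil n/d\rceil-1$, so that each odd number is $\nu(n)$ for exactly $d$ values of $n$. Since $\nu(n)-1<2n/d$, we have
\begin{equation}\label{room}
a_n\lambda_{\nu(n)-1}\ge1\qquad(n\ge1).
\end{equation}
(For $n\le d$ this just says $a_n\ge1$.) Define functions on $\mathcal K$ by $\psi_0=0$ and
\[
\psi_n(t(\omega))=a_n\,t_{\nu(n)-1}(\omega)+g_{\nu(n)}(\omega),\qquad n\ge1.
\]

For $n\ge1$ the function $\psi_n$ is continuous and strictly increasing on $\mathcal K$. For two points with the same first $\nu(n)-1$ digits this follows from Lemma \ref{lem:cantor}(a). For other pairs it follows from \eqref{sep}, \eqref{room} and $0\le g_\nu<1$. Next, $t_m(\omega)\ge2$ is nondecreasing in $m$, so $\psi_{n+1}-\psi_n\ge2(a_{n+1}-a_n)-1\ge1$ for all $n\in\NN$. Consequently, for $t\in\mathcal K$,
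\begin{equation}\label{lin}
\psi_{n+1}(t)-\psi_n(t)\ge\frac t3,\qquad
\frac23a_nt\le\psi_n(t)\le2a_nt,\qquad
|\psi_n(t)-a_nt|\le\kappa_na_nt,
\end{equation}
where, in the last inequality, $n\ge1$ and $\kappa_n=\lambda_{\nu(n)-1}+1/a_n\to0$.

Extend each $\psi_n$ affinely across the bounded gaps of $\mathcal K$. On $(0,\min\mathcal K]$ and on $[\max\mathcal K,+\infty)$ extend it by keeping $\psi_n(t)/t$ constant. The inequalities \eqref{lin} are preserved by convex combinations and by positive scalings of $(t,\psi_n,\psi_{n+1})$, so they hold for all $t>0$. Thus
\[
\phi(0,t)=t,\qquad\phi(n,t)=\psi_n(t)/a_n\quad(n\ge1)
\]
is two-sided and admissible. It is continuous and strictly increasing in $t$, and $|\phi(n,t)/t-1|\le\kappa_n$.

Let $p=1-1/(4d)$ and let $E$ be $p$-large. By inner regularity in each interval $[j,j+1]$, $j\in\ZZ$, the set $E$ contains a closed set $E_0$ which is $(1-1/(2d))$-large. The number $t_{\nu-1}(\omega)$ depends only on $w=\omega|(\nu-1)$, so we may define
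\[
E_{\nu,w}=\bigcap_{n:\ \nu(n)=\nu}\bigl(E_0-a_nt_{\nu-1}(w)\bigr).
\]
This is an intersection of $d$ translates of $E_0$, so it is closed and $\frac12$-large. Lemma \ref{lem:cantor}(b) gives $x\in E_0$ and $\omega$ such that $x+\psi_n(t(\omega))\in E_0$ for all $n\ge1$. Hence $E$ contains a $\phi$-copy of $\A$.
\end{proof}

\subsection{A few short intervals that imitate the unit interval}

For $f\in L^2(\RR)$ and $\tau>0$ write
\[
A_\tau f(y)=\frac1\tau\int_0^\tau f(y+z)\,dz.
\]
The next lemma provides polynomially many short intervals. Averaging over them is almost the same as averaging over $[0,1]$. Moreover, a typical one can be moved by exponentially many times its length with little effect.

\begin{lemma}\label{lem:points}
Let $q$ be a sufficiently large integer and $K=q^6$. There are numbers $\theta_k\ge0$ and $0<\rho_k\le1/2$, $1\le k\le K$, such that
\begin{equation}\label{order}
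\theta_k+2^q\rho_k<\theta_{k+1}\quad(1\le k\le K),\qquad\text{where }\theta_{K+1}=1,
\end{equation}
and such that, for all $f\in L^2(\RR)$ and $\tau>0$,
\begin{gather}
\Bigl\|\frac1K\sum_{k=1}^K(A_{\tau\rho_k}f)(\cdot+\tau\theta_k)-A_\tau f\Bigr\|_2\le\frac7q\|f\|_2,\label{imitate}\\
\frac1K\sum_{k=1}^K\ \sup_{0\le z\le2^q\tau\rho_k}\bigl\|(A_{\tau\rho_k}f)(\cdot+z)-A_{\tau\rho_k}f\bigr\|_2\le\frac3q\|f\|_2.\label{stable}
\end{gather}
\end{lemma}

\begin{proof}
The operator $A_\tau$ has Fourier multiplier $b(\tau\xi)$, where $b(\xi)=\int_0^1e^{i\xi z}\,dz$. We have
\[
|b(\xi)|\le\min\{1,2/|\xi|\},\qquad|b(\xi)-1|\le|\xi|/2.
\]
Let $\rho_k=2^{-2q-j(k)}$, where $j(k)\in\{0,\ldots,q^3-1\}$ is the residue of $k$ modulo $q^3$. Choose the $\theta_k$ independently, with $\theta_k$ uniform in $[(k-1)/K,\ (k-1/q)/K]$. Since $2^q\rho_k\le2^{-q}<1/(qK)$, condition \eqref{order} always holds.

For \eqref{stable}, note that if $0\le z\le2^q\tau\rho_k$ then
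\[
|e^{iz\xi}-1|^2\,|b(\tau\rho_k\xi)|^2\le w(\tau\rho_k|\xi|),\qquad w(y)=\min\{4,4^qy^2\}\cdot\min\{1,4/y^2\}.
\]
Sum $w$ over a geometric progression of ratio $2$. The terms with $y\le2^{-q}$ contribute at most $4/3$, and those with $y\ge2$ at most $16/3$. There are at most $q+1$ other terms, each at most $4$. The total is at most $9q$. All $q^3$ values of $j(k)$ occur equally often, so
\[
\frac1K\sum_kw(\tau\rho_k|\xi|)\le\frac9{q^2}\quad\text{for all }\xi\ne0.
\]
Now \eqref{stable} follows from Plancherel's theorem and the Cauchy--Schwarz inequality.

For \eqref{imitate} it suffices to find $\theta_k$ such that $|\Delta(\xi)|\le7/q$ for all $\xi$, where
\[
\Delta(\xi)=\frac1K\sum_ke^{i\theta_k\xi}\,b(\rho_k\xi)-b(\xi).
\]
Let $\theta_k'$ be uniform in $[(k-1)/K,k/K]$. Then $\Mean e^{i\theta_k'\xi}$ differs from $\Mean e^{i\theta_k\xi}$ by at most $2/q$. It has modulus $|b(\xi/K)|$, and its average over $k$ is $b(\xi)$. Therefore
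\[
|\Mean\Delta(\xi)|\le\frac2q+\max_k|b(\xi/K)|\,|b(\rho_k\xi)-1|\le\frac2q+K4^{-q}\le\frac3q.
\]
Apply \eqref{mcd}, with $W=2/K$ and $\lambda=1/q$, to $\pm\operatorname{Re}\Delta(\xi)$ and $\pm\operatorname{Im}\Delta(\xi)$. For each $\xi$ this gives $|\Delta(\xi)|\le5/q$ except with probability $4e^{-q^4/2}$.

Let $\Xi=q\,2^{2q+q^3}$. The interval $[-\Xi,\Xi]$ contains $e^{O(q^3)}$ multiples of $1/q$, so we can fix the $\theta_k$ with $|\Delta|\le5/q$ at all of them. The function $\Delta$ is the Fourier transform of a difference of two probability measures on $[0,1]$, so it is $2$-Lipschitz. Hence $|\Delta|\le7/q$ on $[-\Xi,\Xi]$. For $|\xi|\ge\Xi$ we have $\rho_k|\xi|\ge q$ for all $k$, and so $|\Delta(\xi)|\le4/q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cantor}}

Let $q_m=q_0\,16^m$ and $K_m=q_m^6$. The integer $q_0\ge60$ is fixed so large that Lemma \ref{lem:points} applies to every $q_m$ and
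\begin{equation}\label{ranks}
\prod_{l<m<2l}K_m\le(q_0\,16^{2l})^{6l}\le2^{q_l}\qquad(l\ge1).
\end{equation}
Denote by $\theta_m(k)$ and $\rho_m(k)$, $1\le k\le K_m$, the numbers given by Lemma \ref{lem:points} for $q=q_m$.

\textit{\textbf{Construction of $g_\nu$}.}
The function $g_\nu$ will be steered by the digits in positions $\nu,2\nu,4\nu,\ldots$. The digits between these positions must also move $g_\nu$, to keep it monotone, but \eqref{stable} will make their effect negligible.

For $\omega\in\Omega$ we define numbers $\tau_m,\beta_m,\alpha_m$ recursively. If $m$ is odd, let $\tau_m=1$ and $\beta_m=0$. For every $m$ let
\[
\alpha_m=\beta_m+\tau_m\,\theta_m(\omega_m).
\]
If $m=2l$, let $r_m$ be the number of strings that precede $(\omega_{l+1},\ldots,\omega_{2l-1})$ in lexicographic order. Then $0\le r_m\le2^{q_l}-1$ by \eqref{ranks}. Put
\[
\tau_m=\tau_l\,\rho_l(\omega_l),\qquad\beta_m=\alpha_l+\tau_mr_m.
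\]
The interval $I_m=[\beta_m,\beta_m+\tau_m)$ depends only on $\omega|(m-1)$. By \eqref{order},
\begin{equation}\label{nest}
\overline{I_{2m}}\subseteq[\alpha_m,\ \alpha_m+2^{q_m}\tau_{2m}]\subseteq I_m,
\end{equation}
and $\tau_{2m}\le\tau_m/2$. For odd $\nu$, define $g_\nu(\omega)$ to be the unique point common to $I_\nu,I_{2\nu},I_{4\nu},\ldots$. This is a continuous function with values in $I_\nu=[0,1)$.

To prove (a), suppose that $\omega<\omega'$ first differ at the digit $l\ge\nu$. Choose $m=2^j\nu$ with $m\le l<2m$. The interval $I_m$ is the same for $\omega$ and $\omega'$. If $l=m$, then $I_{2m}(\omega)$ lies to the left of $I_{2m}(\omega')$ by \eqref{order} and \eqref{nest}. If $l>m$, the same holds because $\alpha_m$ and $\tau_{2m}$ agree while $r_{2m}(\omega)<r_{2m}(\omega')$. Hence $g_\nu(\omega)<g_\nu(\omega')$.

\textit{\textbf{A weighted count of copies}.}
We turn to (b). For odd $\nu$ let $f_\nu$ be the indicator function of $E_{\nu,\omega|(\nu-1)}\cap[0,2]$. It depends only on $\omega|(\nu-1)$, and $\|f_\nu\|_2\le\sqrt2$. For $m\ge1$, with odd part $\nu$, define
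\[
\Phi_m(x)=(A_{\tau_{2m}}f_\nu)(x+\alpha_m),\qquad\Psi_m(x)=(A_{\tau_m}f_\nu)(x+\beta_m).
\]
Both take values in $[0,1]$. The first depends only on $\omega|m$ and the second only on $\omega|(m-1)$. For $m\ge0$ let
\[
P_m(x)=\one_{E_0}(x)\prod_{m/2<l\le m}\Phi_l(x),\qquad Z_m=\Mean\int_0^1P_m(x)\,dx,
\]
where the expectation is over $\omega$. Each odd $\nu\le m$ is the odd part of exactly one $l$ in this product. We have $Z_0\ge1/2$, and we claim that
\begin{equation}\label{rec}
Z_m\ge\tfrac12Z_{m-1}-4^{-m-1}\qquad(m\ge1).
\end{equation}

Write $P_m=P'\Phi_m$. The function $P'$ takes values in $[0,1]$ and does not depend on $\omega_m$. Fix $\omega|(m-1)$ and average over $\omega_m$. By \eqref{imitate}, with $\tau=\tau_m$, the average of $\Phi_m$ differs from $\Psi_m$ by at most $7\sqrt2/q_m$ in $L^2(\RR)$, and hence in $L^1[0,1]$. So
\begin{equation}\label{first}
Z_m\ge\Mean\int_0^1P'\,\Psi_m\,dx-\frac{7\sqrt2}{q_m}.
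\end{equation}

If $m$ is odd, then $P'=P_{m-1}$ and, for $x\in[0,1]$,
\[
\Psi_m(x)=\bigl|E_{m,\omega|(m-1)}\cap[x,x+1]\bigr|\ge\tfrac12.
\]
So the main term in \eqref{first} is at least $Z_{m-1}/2$.

If $m=2l$, then $P_{m-1}=P'\Phi_l$ and $\Psi_m(x)=\Phi_l(x+\tau_mr_m)$. Here $0\le\tau_mr_m\le2^{q_l}\tau_l\rho_l(\omega_l)$. Thus, whatever the digits after $\omega_l$ are,
\[
\|\Psi_m-\Phi_l\|_{L^1[0,1]}\le\sup_{0\le z\le2^{q_l}\tau_l\rho_l(\omega_l)}\bigl\|(A_{\tau_l\rho_l(\omega_l)}f_\nu)(\cdot+z)-A_{\tau_l\rho_l(\omega_l)}f_\nu\bigr\|_2.
\]
Since $\nu\le l$, both $f_\nu$ and $\tau_l$ are determined by $\omega|(l-1)$. By \eqref{stable}, the average of the right side over $\omega_l$ is at most $3\sqrt2/q_l$. So the main term in \eqref{first} is at least $Z_{m-1}-3\sqrt2/q_l$, and $q_l=q_04^m$.

In both cases the total error is at most $10\sqrt2/(q_04^m)\le4^{-m-1}$, which proves \eqref{rec}. It follows that
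\[
2^mZ_m\ge\frac12-\sum_{l\ge1}2^l\,4^{-l-1}=\frac14\qquad\text{for all }m.
\]

\textit{\textbf{Passing to the limit}.}
Since $Z_m>0$, there are $x^{(m)}\in[0,1]$ and $\omega^{(m)}\in\Omega$ at which $P_m>0$. In particular $x^{(m)}\in E_0$.

Fix an odd $\nu\le m$, and let $l=2^j\nu$ lie in $(m/2,m]$. At the point $(x^{(m)},\omega^{(m)})$ we have $\Phi_l>0$, so the interval $x^{(m)}+[\alpha_l,\alpha_l+\tau_{2l}]$ meets $E_{\nu,\omega^{(m)}|(\nu-1)}$. By \eqref{nest} this interval lies in $x^{(m)}+I_l$, and so does the point $x^{(m)}+g_\nu(\omega^{(m)})$. Therefore
\[
\operatorname{dist}\bigl(x^{(m)}+g_\nu(\omega^{(m)}),\ E_{\nu,\omega^{(m)}|(\nu-1)}\bigr)\le\tau_l\le2^{-j}<\frac{2\nu}m.
\]

By compactness, a subsequence of $(x^{(m)},\omega^{(m)})$ converges to some $(x,\omega)$. Along it, each string $\omega^{(m)}|(\nu-1)$ is eventually equal to $\omega|(\nu-1)$. The functions $g_\nu$ are continuous and all the given sets are closed. Hence $x\in E_0$ and $x+g_\nu(\omega)\in E_{\nu,\omega|(\nu-1)}$ for every odd $\nu$. This proves Lemma \ref{lem:cantor}, and with it Theorem \ref{th:contain}. \qed

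\end{document}
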